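\documentclass[pra,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Sharp limits on the entanglement of two squeezed magnon modes in a passive cavity network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much stationary entanglement magnon squeezing can generate between two magnon modes. Each mode has squeezing rate $\lambda$ and intrinsic damping rate $\kappa$, and the modes are coupled through an arbitrary time-independent passive linear network. Let $E_{\max}$ be the supremum of their logarithmic negativity over all stable networks, and let $h=\lambda/\kappa$. We prove that $h+1/\sqrt2\le e^{E_{\max}}\le\sqrt{h^2+4h+1}$ for every $h$. For strong squeezing $e^{E_{\max}}=h+1/\sqrt2+O(1/h)$, and for weak squeezing $E_{\max}=h+O(h^2)$. In both limits the coefficient of $h$ is half of that in the usual bound from the smallest quadrature variance. Explicit networks attain these asymptotic values. We also obtain the critical temperature in both limits, extend the upper bound to arrays, and show that purity and complete synchronization can be arbitrarily small in nearly optimal networks.
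\end{abstract}

\maketitle

\section{Introduction}

Coupled quantum oscillators can synchronize, and they can become entangled. Mari \textit{et al.} introduced measures of synchronization for continuous variables and compared them with quantum correlations \cite{Mari}. For Gaussian states the entanglement is quantified by the logarithmic negativity \cite{Vidal,Adesso}. In a dissipative system its stationary value results from a competition between squeezing and loss, so it is natural to ask for the best value that given squeezing and loss rates allow.

Several related limits are known. The two smallest eigenvalues of a covariance matrix bound the entanglement that passive optics can extract from it \cite{Wolf}, and the smallest eigenvalue governs the use of a noisy Gaussian operation together with passive ones \cite{Schuch}. Instantaneous passive feedback cannot beat the 3~dB limit on stationary squeezing \cite{Harwood}, and a state that obeys this limit has logarithmic negativity at most $\ln2$. Reservoir engineering can exceed $\ln2$ \cite{Wang}. Recently, Massel derived sum rules for linear networks and used them to bound sums of quadrature variances in two-mode schemes \cite{Massel}.

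Magnons in yttrium iron garnet (YIG) are well suited to this question, since they have small damping and couple strongly to microwave cavities \cite{Li,Review}. Magnon--magnon entanglement has been predicted from the Kerr effect \cite{Zhang} and from cavity cooling of Bogoliubov modes \cite{Zheng}. Harraf, Amazioug and Ahl Laamara \cite{Harraf} considered two squeezed magnon modes in tunnel-coupled cavities. They found numerically that the squeezing enhances the entanglement and its tolerance to temperature, and they compared it with purity and synchronization. Mycroft \textit{et al.} \cite{Mycroft} proposed parametric driving of two magnets in one cavity, with up to 3~dB of squeezing. Each of these works treats a particular circuit. To our knowledge, the optimum over circuits has not been determined.

In this work we optimize over all stable passive networks, with any number of modes. The only fixed quantity is the ratio $h=\lambda/\kappa$ of the magnon squeezing rate to the intrinsic damping rate. The smallest-eigenvalue argument gives $E_{dd}\le\ln(1+2h)$ for the magnon--magnon logarithmic negativity. We show that this bound cannot be reached. The optimum is $\ln[h+1/\sqrt2+O(1/h)]$ for large $h$ and $h+O(h^2)$ for small $h$. The main step is an upper bound that uses the fact that the squeezing acts locally on the two modes to be entangled. The matching networks are built from standard elements: exchange-coupled parametric oscillators \cite{Olsen} and Butterworth matching ladders \cite{Bode,Fano,Naaman}. All results are analytical.

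Section~\ref{sec:model} describes the model, and Sec.~\ref{sec:measures} defines the quantities of interest. Section~\ref{sec:results} states and proves the main theorem and discusses its consequences. Section~\ref{sec:conc} concludes.

\section{The model and dynamical equations}\label{sec:model}

We consider finitely many bosonic modes $o_k$, of which $o_1=d_1$ and $o_2=d_2$ are the magnon modes. In a common rotating frame the Hamiltonian is
\begin{equation}\label{H}
\mathcal H=\sum_{k,l}\omega_{kl}\,o_k^\dagger o_l
+i\sum_{j=1,2}\lambda_j\left(e^{i\theta_j}d_j^{\dagger2}-e^{-i\theta_j}d_j^2\right),
\qquad 0\le\lambda_j\le\lambda .
\end{equation}
The constant Hermitian matrix $\omega_{kl}$ is arbitrary. It contains all detunings, magnon--photon couplings and tunneling rates. Each magnon amplitude decays into its own bath at a rate of at least $\kappa>0$. Any further linear loss is allowed, including collective loss and cascaded links. All baths are thermal, with occupations of at least $N$. We call such a system a \emph{passive network}.

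The two-site array of Ref.~\cite{Harraf} has this form when its magnomechanical coupling is switched off or kept in beam-splitter form. The counter-rotating magnon--phonon term is a second source of squeezing, and we exclude it.

Rotating the phases of $d_1$ and $d_2$, we set $\theta_j=\pi$. We use the quadratures $r=(X_1,P_1,X_2,P_2,\dots)^T$, with $o_k=(X_k+iP_k)/\sqrt2$ and $[r_i,r_k]=i\Omega_{ik}$. The quantum Langevin equations for the fluctuations have the drift matrix
\begin{equation}\label{A}
A=H-\Gamma-2\lambda\,(\sigma\oplus0),\qquad
\sigma=\lambda^{-1}\mathrm{diag}(\lambda_1,-\lambda_1,\lambda_2,-\lambda_2).
\end{equation}
Here $H$ is antisymmetric, $\Gamma$ is symmetric, and both commute with $\Omega$. The intrinsic damping gives $\Gamma\ge\kappa\Pi$, where $\Pi$ projects onto the four magnon quadratures. The network is \emph{stable} if all eigenvalues of $A$ have negative real parts, which we assume throughout.

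We normalize the covariance matrix as $V_{ik}=\langle\delta r_i\delta r_k+\delta r_k\delta r_i\rangle$, so that the vacuum has $V=1$. At zero temperature the steady state obeys
\begin{equation}\label{Lyap}
AV+VA^T+2\Gamma=0 .
\end{equation}
For stable $A$, a Lyapunov equation with a positive semidefinite source has a positive semidefinite solution. This has three consequences.

First, at finite temperature the source $2\Gamma$ is replaced by a matrix that is at least $2(2N+1)\Gamma$. The thermal covariance matrix therefore satisfies
\begin{equation}\label{thermal}
V_T\ge(2N+1)V,
\end{equation}
with equality if all baths have occupation $N$.

Second, $V+i\Omega$ has the source $2\Gamma(1+i\Omega)\ge0$. This gives the uncertainty relation, which by Williamson's theorem has the two forms
\begin{equation}\label{unc}
V+i\Omega\ge0,\qquad V^{-1}\le\Omega V\Omega^T .
\end{equation}

Third, $V-(1+2h)^{-1}$ has the source $4[h\Gamma-\lambda(\sigma\oplus0)]/(1+2h)\ge0$. Hence
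\begin{equation}\label{floor}
V\ge\frac1{1+2h},\qquad h=\frac\lambda\kappa .
\end{equation}

\section{Entanglement, purity and synchronization}\label{sec:measures}

We write $[Y]_d$ for the $4\times4$ magnon block of a matrix $Y$, and $V_d=[V]_d$. The magnon block of $\Omega$ is again called $\Omega$. Partial transposition replaces it by the form $\tilde\Omega$, in which the block of the second magnon has the opposite sign \cite{Simon}.

For a positive definite matrix $K$, the eigenvalues of $i\tilde\Omega K$ come in pairs $\pm k_j$. We call the $k_j>0$ the symplectic eigenvalues of $K$. Those of $K^{-1}$ are $1/k_j$. Listed in order, they are nondecreasing functions of $K$ in the matrix ordering \cite{Bhatia}.

Let $\nu$ be the smallest symplectic eigenvalue of $V_d$. The logarithmic negativity is $E_{dd}=\max(0,-\ln\nu)$ \cite{Vidal,Adesso}. Since $\nu$ is the largest number with $V_d+i\nu\tilde\Omega\ge0$,
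\begin{equation}\label{witness}
\nu=\min_{u,u'\in\mathbb R^4}\frac{u^TV_du+u'^TV_du'}{2\,|u^T\tilde\Omega u'|}.
\end{equation}
If $v_1\le v_2$ are the two smallest ordinary eigenvalues of $V_d$, then \cite{Wolf}
\begin{equation}\label{WEP}
v_1v_2\le\nu^2 .
\end{equation}
Equations (\ref{floor}) and (\ref{WEP}) give the bound $E_{dd}\le\ln(1+2h)$ mentioned above. We define $E_{\max}(h)$ as the supremum of $E_{dd}$ over all stable passive networks at zero temperature.

Let $V_\pm$ be the covariance matrices of $d_\pm=(d_1\pm d_2)/\sqrt2$. The purity of the magnon state and the complete synchronization of Ref.~\cite{Mari} are
\begin{equation}
\mathcal P=\frac1{\sqrt{\det V_d}},\qquad
S_c=\frac1{\langle\delta X_-^2+\delta P_-^2\rangle}=\frac2{\Tr V_-}.
\end{equation}

\section{Results and discussion}\label{sec:results}

\begin{theorem}
(a) For every $h>0$,
\begin{equation}
h+\frac1{\sqrt2}\;\le\;e^{E_{\max}}\;\le\;\sqrt{h^2+4h+1}.
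\end{equation}
(b) As $h\to\infty$,
\begin{equation}
e^{E_{\max}}=h+\frac1{\sqrt2}+O(1/h).
\end{equation}
(c) For $h<1/2$,
\begin{equation}
\tfrac12\ln(1+2h)\;\le\;E_{\max}\;\le\;\arsinh\frac{h}{(1-4h^2)^{3/4}} .
\end{equation}
The lower bound holds for all $h<1$. In particular, $E_{\max}=h+O(h^2)$ as $h\to0$.
\end{theorem}

We prove the upper bounds in Secs.~\ref{sec:lemmas} and \ref{sec:upper}, and the lower bounds in Sec.~\ref{sec:lower}.

\subsection{A balance law and an identity}\label{sec:lemmas}

Let $W=V^{-1}$ be the inverse covariance matrix of the whole network, and let $\|\cdot\|$ be the Frobenius norm, so that $\|\sigma\|\le2$. We use two standard block inequalities, the second for symmetric $Y$:
\begin{equation}\label{block}
V_d^{-1}\le[W]_d,\qquad [Y]_d^2\le[Y^2]_d .
\end{equation}
The first lemma removes all reference to the couplings and to the auxiliary losses.

\begin{lemma}\label{L1}
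If $f$ is a real function with $(w-1)f(w)\ge0$ for all $w>0$, then
\begin{equation}
\Tr[(W-1)f(W)]_d\le2h\,\Tr\big(\sigma[f(W)]_d\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply Eq.~(\ref{Lyap}) by $Wf(W)$ and take the trace. Since $V$ commutes with $Wf(W)$,
\[
\Tr\big(f(W)(A+A^T)\big)+2\Tr\big(\Gamma Wf(W)\big)=0 .
\]
The matrix $H$ cancels in $A+A^T$, which leaves
\[
\Tr\big(\Gamma(W-1)f(W)\big)=2\lambda\Tr\big(\sigma[f(W)]_d\big).
\]
The claim follows from $(W-1)f(W)\ge0$ and $\Gamma\ge\kappa\Pi$.
\end{proof}

The choice $f(w)=1-1/w$ corresponds to the Wigner entropy production of Ref.~\cite{Santos}. For strong squeezing we shall instead take $f$ to vanish on the antisqueezed directions.

For a real symmetric $4\times4$ matrix $K$, define
\begin{equation}
\Phi(K)=\tfrac12\Tr\big(K\tilde\Omega K\tilde\Omega^T\big),\qquad
K_{\rm e,o}=\tfrac12\big(K\pm\tilde\Omega K\tilde\Omega^T\big).
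\end{equation}
For $K>0$ we have $\Phi(K)=\frac12\Tr(i\tilde\Omega K)^2=k_1^2+k_2^2$. Expanding the definition gives
\begin{equation}\label{shift}
\Phi(K+t)=\Phi(K)+t\Tr K+2t^2
\end{equation}
for any scalar $t$.

\begin{lemma}\label{L2}
For every real symmetric $K$,
\begin{equation}
\Phi(K)=\tfrac12\big(\|K\|^2-2h\Tr\sigma K\big)+\tfrac14h^2\|\sigma\|^2
-\big\|K_{\rm o}-\tfrac12h\sigma\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $K\mapsto\tilde\Omega K\tilde\Omega^T$ is an orthogonal involution. Its even and odd parts are therefore orthogonal, and
\[
\Phi(K)=\tfrac12\big(\|K_{\rm e}\|^2-\|K_{\rm o}\|^2\big)=\tfrac12\|K\|^2-\|K_{\rm o}\|^2 .
\]
The squeezing is local, so $\tilde\Omega\sigma\tilde\Omega^T=-\sigma$. Hence $\Tr\sigma K=\Tr\sigma K_{\rm o}$. Completing the square in $K_{\rm o}$ gives the identity.
\end{proof}

The relation $\tilde\Omega\sigma\tilde\Omega^T=-\sigma$ fails for a two-mode squeezing interaction. It is the origin of the factor of two between the theorem and the bound $1+2h$.

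\subsection{Upper bounds}\label{sec:upper}

\emph{Arbitrary squeezing, part (a).} Take $f(w)=\max(w-1,0)$, and put $G=[f(W)]_d\ge0$. Since $(w-1)f(w)=f(w)^2$, Lemma~\ref{L1} and Eq.~(\ref{block}) give
\begin{equation}\label{ball}
\|G\|^2\le2h\Tr\sigma G,\qquad\text{that is,}\qquad\|G-h\sigma\|\le h\|\sigma\|\le2h .
\end{equation}
Lemma~\ref{L2} then gives $\Phi(G)\le h^2$. Also, $\Tr G=\Tr(G-h\sigma)\le2\|G-h\sigma\|\le4h$.

We have $V_d^{-1}\le[W]_d\le1+G$. The larger symplectic eigenvalue of $1+G$ is therefore at least $1/\nu$, and the smaller one is at least $1$. By Eq.~(\ref{shift}),
\begin{equation}
\nu^{-2}\le\Phi(1+G)-1=1+\Tr G+\Phi(G)\le1+4h+h^2 .
\end{equation}

\medskip
\emph{Strong squeezing, part (b).} We may assume $h\ge2$ and $\nu\le1/h$. Let $u_1,u_2$ be orthonormal eigenvectors of $V_d$ for $v_1,v_2$. Equations (\ref{floor}) and (\ref{WEP}) give $v_2\le(1+2h)/h^2$, so
\begin{equation}\label{tau}
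\tau:=v_1+v_2\le5/h .
\end{equation}
Let $Q$ project onto the span of $u_1,u_2$, and let $Q'=\Omega Q\Omega^T$. The uncertainty relation gives
\[
|u_1^T\Omega u_2|\le\sqrt{v_1v_2}\le\tfrac12 .
\]
The matrix $Q+Q'$ has the same eigenvalues as the Gram matrix of $u_1,u_2,\Omega u_1,\Omega u_2$, namely $1\pm|u_1^T\Omega u_2|$. Thus $Q+Q'\ge1/2$. The second form of Eq.~(\ref{unc}) gives
\begin{equation}\label{Qp}
\Tr\big(Q'[W]_d\big)\le\Tr(QV_d)=\tau .
\end{equation}

Now take $f(w)=w$ for $w\ge1$ and $f(w)=0$ otherwise. Write
\[
[W]_d=K+L,\qquad K=[f(W)]_d\ge0,\qquad L=[W-f(W)]_d\ge0 .
\]
Since $w-f(w)\le1/w$, we have $L\le V_d$ and $\Tr QL\le\tau$. By Eq.~(\ref{Qp}), $\Tr Q'L\le\tau$ and $\Tr Q'K\le\tau$. The projector $1-Q'$ has rank two, so
\begin{equation}\label{traces}
\Tr L\le2\Tr\big((Q+Q')L\big)\le4\tau,\qquad \Tr K\le\tau+\sqrt2\,\|K\| .
\end{equation}

For this $f$ we have $(w-1)f=f^2-f$. Lemma~\ref{L1} and Eq.~(\ref{block}) give
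\begin{equation}\label{ball2}
\|K\|^2\le\Tr K+2h\Tr\sigma K .
\end{equation}
Put $\delta=\|K_{\rm o}-h\sigma/2\|$. Then $2h\Tr\sigma K\le4h^2+4h\delta\le(2h+\delta)^2$. With $\Tr K\le2\|K\|$, Eq.~(\ref{ball2}) implies $\|K\|\le2h+\delta+2$. Combining Lemma~\ref{L2} with Eqs.~(\ref{ball2}) and (\ref{traces}), we find
\begin{align}
\Phi(K)&\le h^2+\tfrac12\Tr K-\delta^2\nonumber\\
&\le h^2+\sqrt2\,h+\sqrt2+\frac\tau2+\frac\delta{\sqrt2}-\delta^2
\le h^2+\sqrt2\,h+\sqrt2+\frac\tau2+\frac18 .
\end{align}

Finally, $V_d^{-1}\le K+L\le K+4\tau$, and $\Tr K\le4(1+2h)$ by Eq.~(\ref{floor}). Equations (\ref{shift}) and (\ref{tau}) give
\begin{equation}
\nu^{-2}\le\Phi(K)+4\tau\Tr K+32\tau^2\le h^2+\sqrt2\,h+O(1).
\end{equation}
The $O(1)$ term is an absolute constant, independent of the network and of its size. Taking the square root proves $e^{E_{\max}}\le h+1/\sqrt2+O(1/h)$.

\medskip
\emph{Weak squeezing, part (c).} Take $f(w)=(w-1)/w^2$, and put $U=V-1$. Then $(W-1)f(W)=U^2$ and $f(W)=-U-U^2$. Lemma~\ref{L1} becomes
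\[
\Tr\big((1+2h\sigma)[U^2]_d\big)+2h\Tr\big(\sigma[U]_d\big)\le0 .
\]
For $h<1/2$ the matrix $1+2h\sigma$ is positive. With $\sigma_i$ the diagonal entries of $\sigma$, Eq.~(\ref{block}) gives
\begin{equation}\label{ellipsoid}
\sum_{i,k=1}^4(1+2h\sigma_i)U_{ik}^2+2h\sum_{i=1}^4\sigma_iU_{ii}\le0 .
\end{equation}
The terms containing $U_{ii}$ sum to at least
\[
-\sum_{i=1}^4\frac{h^2\sigma_i^2}{1+2h\sigma_i}\ge-\frac{4h^2}{1-4h^2}.
\]
Write $V_d$ in terms of the $2\times2$ local blocks $\mathcal X,\mathcal Y$ and the correlation block $\mathcal Z$. An entry $U_{ik}$ of $\mathcal Z$ appears in Eq.~(\ref{ellipsoid}) with total weight $2+2h(\sigma_i+\sigma_k)$. In each of the two products that form $\det\mathcal Z$, the factors have weights $2(1+t)$ and $2(1-t)$ with $|t|\le2h$. By the arithmetic--geometric mean inequality, the four entries contribute at least $4\sqrt{1-4h^2}\,|\det\mathcal Z|$. The remaining terms are nonnegative, so
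\begin{equation}\label{detZ}
|\det\mathcal Z|\le h^2(1-4h^2)^{-3/2}.
\end{equation}

Let $\nu<1$, and let $\nu'$ be the other symplectic eigenvalue of $V_d$. The standard two-mode relations \cite{Simon,Adesso} are
\begin{gather*}
\nu^2+\nu'^2=\det\mathcal X+\det\mathcal Y-2\det\mathcal Z,\qquad
\nu^2\nu'^2=\det V_d\ge1,\\
\det\mathcal X+\det\mathcal Y+2\det\mathcal Z\le1+\det V_d .
\end{gather*}
They imply
\[
4\sinh^2E_{dd}=(1-\nu^2)(\nu^{-2}-1)\le(1-\nu^2)(\nu'^2-1)\le4|\det\mathcal Z| .
\]
With Eq.~(\ref{detZ}), this is the upper bound in part (c).

\subsection{Networks that approach the limits}\label{sec:lower}

Take two identical resonant magnons, with rates $\lambda$ and $\kappa$, coupled by the exchange term $\Lambda(d_1^\dagger d_2+d_2^\dagger d_1)$. The modes $d_\pm$ decouple. The drift matrix of $(X_\pm,P_\pm)$ is $-(\kappa+B_\pm)$, where
\begin{equation}
B_\pm=\begin{pmatrix}2\lambda&\mp\Lambda\\ \pm\Lambda&-2\lambda\end{pmatrix}.
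\end{equation}
Partial transposition exchanges $P_+$ and $P_-$. Let $u$ and $u'$ be the coefficient vectors of the two quadratures
\begin{equation}\label{O}
O_\pm=aX_\pm\mp bP_\pm,\qquad a,b>0 .
\end{equation}
Then $|u^T\tilde\Omega u'|=2ab$. If both have variance $v$ in our normalization, Eq.~(\ref{witness}) gives
\begin{equation}\label{low}
e^{E_{dd}}\ge2ab/v .
\end{equation}

\medskip
\emph{Exchange coupling alone.} The system is stable when $\kappa^2+\Lambda^2>4\lambda^2$. Substitution into Eq.~(\ref{Lyap}) confirms that
\begin{equation}\label{dimer}
V_\pm=\frac1{\kappa^2+\Lambda^2-4\lambda^2}
\begin{pmatrix}\kappa^2+\Lambda^2-2\kappa\lambda&\pm2\lambda\Lambda\\
\pm2\lambda\Lambda&\kappa^2+\Lambda^2+2\kappa\lambda\end{pmatrix}.
\end{equation}
Choose $\Lambda=q\kappa$ with $q=\sqrt{1+2h}$. This choice is stable for $h<1$ and gives
\[
V_\pm=\frac1{1-h}\begin{pmatrix}q^{-2}&\pm h/q\\ \pm h/q&1\end{pmatrix}.
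\]
For $a=q$ and $b=1$ we obtain $v=2$, so $e^{E_{dd}}\ge\sqrt{1+2h}$. This proves the lower bound in part (c). It also proves the one in part (a) for $h\le1/\sqrt2$, where $\sqrt{1+2h}\ge h+1/\sqrt2$.

\medskip
\emph{Exchange coupling with cavity chains.} Set $\Lambda=2\lambda\sin\alpha$ with $0<\alpha<\pi/2$, and assume
\[
\mu:=2\lambda\cos\alpha>\kappa,\qquad\eta:=\mu-\kappa .
\]
The eigenvalues of $B_\pm$ are $\mu$ and $-\mu$. The left eigenvector for $\mu$ is the quadrature (\ref{O}) with $a=\cos(\alpha/2)$ and $b=\sin(\alpha/2)$, so that $2ab=\sin\alpha$. This quadrature is damped at the rate $\kappa+\mu$. The other eigenquadrature grows at the rate $\eta$ and must be stabilized.

To each magnon we attach a chain of $n-1$ resonant cavities, the same on both sites. The couplings are $g_1,\dots,g_{n-1}$, and only the last cavity is damped, at the rate $\gamma$. The cavity phases can be chosen so that the chain acts identically on $X$ and $P$. In each sector, each eigenquadrature then obeys the scalar equations
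\begin{align}
\dot y_0&=-(\kappa+m)y_0+g_1y_1+\sqrt{2\kappa}\,\xi_0,\nonumber\\
\dot y_k&=-g_ky_{k-1}+g_{k+1}y_{k+1}\qquad(0<k<n-1),\\
\dot y_{n-1}&=-g_{n-1}y_{n-2}-\gamma y_{n-1}+\sqrt{2\gamma}\,\xi_1,\nonumber
\end{align}
with $m=\mu$ or $m=-\mu$ and independent unit white noises $\xi_0,\xi_1$. Define
\begin{equation}\label{Z}
Z(s)=s+\cfrac{g_1^2}{s+\cfrac{g_2^2}{\ddots+\cfrac{g_{n-1}^2}{s+\gamma}}}=\frac{R_0(s)}{R_1(s)},
\end{equation}
where $R_0$ and $R_1$ are monic polynomials of degrees $n$ and $n-1$. The characteristic polynomial of the scalar equations is $R_0+(\kappa+m)R_1$.

The chain exerts on $y_0$ a noise force with spectrum
$2\gamma\prod_kg_k^2/|R_1(i\omega)|^2=2\,\mathrm{Re}\,Z(i\omega)$.
In a stable network, the variance for $m=\mu$ is therefore
\begin{equation}\label{var}
v=\frac1\pi\int\frac{\kappa+\mathrm{Re}\,Z}{|Z+\kappa+\mu|^2}\,d\omega
=\frac{\kappa+\mu\rho}{\kappa+\mu},\qquad
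\rho=\frac1\pi\int\frac{\mathrm{Re}\,Z}{|Z+\kappa+\mu|^2}\,d\omega .
\end{equation}
Here $Z=Z(i\omega)$, and the integrals run over the real line. The second equality uses $\pi^{-1}\int\mathrm{Re}\,(Z+\kappa+\mu)^{-1}d\omega=1$. This holds because $(Z+\kappa+\mu)^{-1}$ is analytic in the right half-plane and behaves as $1/s$ at infinity.

It remains to make $\rho$ small while keeping the network stable. We use the classical Butterworth solution of the broadband matching problem \cite{Bode,Fano}, and include a proof for completeness. A polynomial is called Hurwitz if all its zeros have negative real parts.

\begin{lemma}\label{L3}
For every $n\ge2$ and $0<\epsilon<1$ there is a chain for which the network is stable and $\rho\le1/[2n(1-\epsilon)]$.
\end{lemma}

\begin{proof}
The Butterworth polynomial $\mathcal B$ of degree $n$ is the real monic Hurwitz polynomial with $|\mathcal B(i\omega)|^2=1+\omega^{2n}$. Its coefficient of $s^{n-1}$ is $\beta=1/\sin(\pi/2n)$. Put
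\[
\omega_0=\frac{2\eta}{\beta(1-\epsilon)},\qquad
p_+(s)=\omega_0^n\,\mathcal B\Big(\frac s{\omega_0}\Big),\qquad
p_-(s)=(\epsilon\omega_0)^n\,\mathcal B\Big(\frac s{\epsilon\omega_0}\Big).
\]
Define $R_0=(p_++p_-)/2$, $R_1=(p_+-p_-)/(2\eta)$ and $Z=R_0/R_1$. The polynomials $R_0,R_1$ are monic, of degrees $n$ and $n-1$, and $Z\pm\eta=p_\pm/R_1$. On the imaginary axis $|p_+|^2-|p_-|^2=\omega_0^{2n}(1-\epsilon^{2n})$, so
\begin{equation}\label{ReZ}
\mathrm{Re}\,Z(i\omega)=\frac c{|R_1(i\omega)|^2},\qquad
c=\frac{\omega_0^{2n}(1-\epsilon^{2n})}{4\eta}>0 .
\end{equation}
By the maximum principle, $|p_-/p_+|<1$ at all finite points of the closed right half-plane. Hence $R_1$ is Hurwitz.

Next we expand $Z$ in the form (\ref{Z}), by Cauer's procedure. The function $Z-s$ is analytic in the closed right half-plane and has a real limit at infinity. By Eq.~(\ref{ReZ}) this limit is zero. Poisson's formula then shows that $Z-s$ has positive real part in the closed right half-plane, and that
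\[
\lim_{s\to\infty}s(Z-s)=\frac1\pi\int\mathrm{Re}\,Z\,d\omega=:g_1^2>0 .
\]
Thus $Z-s=g_1^2R_2/R_1$, with $R_2$ monic and Hurwitz of degree $n-2$. The function $Z_1=R_1/R_2$ satisfies $\mathrm{Re}\,Z_1=(c/g_1^2)/|R_2|^2$ on the imaginary axis, which again has the form (\ref{ReZ}). Repeating the step ends at $Z_{n-1}=s+\gamma$ with $\gamma>0$.

For $m=-\mu$ the characteristic polynomial is $R_0-\eta R_1=p_-$, which is Hurwitz. For $m=\mu$ it is $R_1(Z+\kappa+\mu)$, which is Hurwitz because $\mathrm{Re}\,Z\ge0$ in the right half-plane. The network is therefore stable. Since $|Z+\kappa+\mu|\ge|Z+\eta|$,
\[
\rho\le\frac c\pi\int\frac{d\omega}{\omega_0^{2n}+\omega^{2n}}
=\frac{(1-\epsilon^{2n})\,\omega_0\beta}{4\eta n}
=\frac{1-\epsilon^{2n}}{2n(1-\epsilon)} .\qedhere
\]
\end{proof}

Equations (\ref{low}) and (\ref{var}) with Lemma~\ref{L3} give, for a finite stable network,
\begin{equation}\label{chain}
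e^{E_{dd}}\ge\frac{\sin\alpha\,(1+2h\cos\alpha)}{1+h\cos\alpha/[n(1-\epsilon)]}.
\end{equation}
For $h>1/\sqrt2$ we may take $\alpha=\pi/4$. As $n\to\infty$ the right-hand side tends to $h+1/\sqrt2$. This gives the remaining lower bounds in parts (a) and (b), and completes the proof of the theorem. By continuity, the supremum is unchanged if every cavity is required to have nonzero loss.

The same picture explains the factor of two physically. The eigenquadratures $O_\pm$ must be rotated against each other by an angle $\alpha$ in order to witness entanglement, which costs a factor $\sin\alpha$. The rotation also reduces the effective squeezing rate by $\cos\alpha$. The product of the two factors is at most $1/2$, and the upper bound shows that no other passive design does asymptotically better.

\subsection{The two-site array}

The array of Ref.~\cite{Harraf} has two cavities $a_j,c_j$ on each site, with tunneling rates $J_a,J_c$. It realizes the case $n=2$. Set all detunings, the magnomechanical coupling and $J_a$ to zero. The cavity $a_j$ then forms the chain, with $g_1=g_a$ and $\gamma=\kappa_a$.

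The cavities $c_j$ supply the exchange coupling, $\Lambda=g_c^2/J_c$, in the limit $J_c\to\infty$ at fixed $\Lambda$. Indeed, a beam-splitter rotation through an angle $O(J_c^{-1/2})$ decouples $d_\pm$ from $c_\pm$ and shifts the frequency of $d_\pm$ by $\pm\Lambda+O(1/J_c)$. It changes all other terms by $O(J_c^{-1/2})$. The decoupled system is exponentially stable uniformly in $J_c$, so the covariance matrix converges.

For $n=2$ the stability conditions are $\kappa_a>\eta$ and $g_a^2>\eta\kappa_a$. The integral in Eq.~(\ref{var}) is
\begin{equation}
\rho=\frac{g_a^2\kappa_a}{(\kappa+\mu+\kappa_a)\,[(\kappa+\mu)\kappa_a+g_a^2]} .
\end{equation}
As an example, take the linewidths of Ref.~\cite{Harraf}, $\kappa/2\pi=0.6$~MHz and $\kappa_a/2\pi=1$~MHz, together with $\lambda=2\kappa$, $\alpha=\pi/3$ and $g_a=\sqrt2\,\kappa$. Then $\rho=5/49$ and $v=59/147$, so $E_{dd}>0.76$. With a squeezing rate five times that of Ref.~\cite{Harraf}, this array thus passes $\ln2$ without any additional mode.

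\subsection{Thermal effects and larger arrays}

By Eqs.~(\ref{thermal}) and (\ref{witness}), the optimum at bath occupation $N$ is exactly
\begin{equation}
\sup E_{dd}=\max\{0,\;E_{\max}(h)-\ln(2N+1)\}.
\end{equation}
Some passive network entangles the magnons if and only if $N<N_c=(e^{E_{\max}}-1)/2$. The theorem gives
\begin{equation}
N_c=\frac h2+O(h^2)\quad(h\to0),\qquad
N_c=\frac h2-\frac{2-\sqrt2}4+O(1/h)\quad(h\to\infty).
\end{equation}
The bound (\ref{floor}) alone would allow occupations up to $h$.

The value $\lambda=0.05g_a$ used in Ref.~\cite{Harraf} corresponds to $h=0.4$. For this ratio $0.29<E_{\max}<0.51$, and at 10~GHz the critical temperature lies between $0.24$ and $0.35$~K. Reference~\cite{Harraf}, which retains a weak magnomechanical coupling, reports separability above about $0.3$~K. Within our model, no redesign of the cavities can raise this temperature beyond $0.35$~K.

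The proof of part (a) extends to $M$ locally squeezed magnons and any bipartition. Lemmas~\ref{L1} and \ref{L2} are unchanged, and now $\|\sigma\|^2\le2M$. Equation (\ref{ball}) gives $\Phi(G)\le Mh^2/2$ and $\Tr G\le2Mh$. The symplectic eigenvalues $k_j\ge1$ of $1+G$ therefore obey
\[
\sum_j(k_j^2-1)=\Tr G+\Phi(G)\le\frac M2(h^2+4h).
\]
The number $\ell$ of symplectic eigenvalues of $V_d$ below $1$ is at most the number of modes on the smaller side \cite{Serafini}, so $\ell\le M/2$. For $\ell\ge1$, concavity of the logarithm bounds the logarithmic negativity by
\begin{equation}
E\le\frac\ell2\ln\Big[1+\frac M{2\ell}(h^2+4h)\Big]\le\frac M4\ln(h^2+4h+1).
\end{equation}
For even $M$, independent pairs approach $(M/2)\ln(h+1/\sqrt2)$. Collective couplings therefore give no advantage per pair as $h\to\infty$.

\subsection{Purity and synchronization}

For exchange coupling alone, Eq.~(\ref{dimer}) gives $\det V_\pm=\frac12\Tr V_\pm$. Hence
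\begin{equation}
S_c=(2N+1)\,\mathcal P=\frac1{2N+1}\left(1-\frac{4\lambda^2}{\kappa^2+\Lambda^2}\right).
\end{equation}
Purity and complete synchronization coincide at zero temperature. This is an exact counterpart of the similarity that Ref.~\cite{Harraf} observed numerically at low temperature.

Neither quantity has to be large for the entanglement to be nearly optimal. Fix $n$ in Lemma~\ref{L3} and let $\epsilon\to0$. The variance of the amplified quadrature is at least $(\kappa/\pi)\int|R_1/p_-|^2d\omega$. It diverges, because $p_-\to s^n$ while $R_1(0)$ tends to a nonzero value. The other eigenvalue of $V_\pm$ is bounded below by Eq.~(\ref{floor}). Thus $S_c\to0$ and $\mathcal P\to0$, while the lower bound (\ref{chain}) improves.

\section{Conclusions}\label{sec:conc}

We have bounded the stationary entanglement of two locally squeezed magnon modes over all stable passive networks. The optimum is $E_{\max}=\ln[\lambda/\kappa+1/\sqrt2+O(\kappa/\lambda)]$ for strong squeezing and $E_{\max}=\lambda/\kappa+O(\lambda^2/\kappa^2)$ for weak squeezing. Exchange coupling alone attains the weak-squeezing limit. Exchange coupling with Butterworth cavity chains approaches the strong-squeezing limit, although this construction needs $n\gg\lambda/\kappa$ cavities of low loss. The same results fix the critical temperature in both limits. They apply equally to other pairs of degenerate parametric oscillators.

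The exact value of $E_{\max}$ at intermediate $\lambda/\kappa$ remains open. There our upper and lower bounds on $E_{\max}$ differ by less than $0.37$. Exceeding the upper bounds requires a resource outside the model, such as the counter-rotating magnomechanical interaction, squeezed input fields, time-dependent couplings or measurement-based feedback.

\begin{thebibliography}{99}
\bibitem{Mari} A. Mari, A. Farace, N. Didier, V. Giovannetti, and R. Fazio, Phys. Rev. Lett. \textbf{111}, 103605 (2013).
\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{Adesso} G. Adesso, A. Serafini, and F. Illuminati, Phys. Rev. A \textbf{70}, 022318 (2004).
\bibitem{Wolf} M. M. Wolf, J. Eisert, and M. B. Plenio, Phys. Rev. Lett. \textbf{90}, 047904 (2003).
\bibitem{Schuch} N. Schuch, M. M. Wolf, and J. I. Cirac, Phys. Rev. Lett. \textbf{96}, 023004 (2006).
\bibitem{Harwood} A. Harwood and A. Serafini, Phys. Rev. Research \textbf{2}, 043103 (2020).
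\bibitem{Wang} Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. \textbf{110}, 253601 (2013).
\bibitem{Massel} F. Massel, \emph{Quantum limits on squeezing}, arXiv:2604.22500.
\bibitem{Li} J. Li, S.-Y. Zhu, and G. S. Agarwal, Phys. Rev. Lett. \textbf{121}, 203601 (2018).
\bibitem{Review} Z.-X. Lu \textit{et al.}, \emph{Quantum magnonics: Quantum states generation and applications}, arXiv:2607.27771.
\bibitem{Zhang} Z. Zhang, M. O. Scully, and G. S. Agarwal, Phys. Rev. Research \textbf{1}, 023021 (2019).
\bibitem{Zheng} S.-S. Zheng, F.-X. Sun, H.-Y. Yuan, Z. Ficek, Q.-H. Gong, and Q.-Y. He, \emph{Enhanced entanglement and asymmetric EPR steering between magnons}, arXiv:2005.11471.
\bibitem{Harraf} H. Harraf, M. Amazioug, and R. Ahl Laamara, \emph{Quantum synchronization and entanglement of two magnon modes in a magnomechanical system}, arXiv:2504.16253.
\bibitem{Mycroft} M. E. Mycroft, R. O. Serha, A. V. Chumak, and C. Gonzalez-Ballestero, \emph{Quantum state preparation of ferromagnetic magnons by parametric driving}, arXiv:2601.12833.
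\bibitem{Olsen} M. K. Olsen and P. D. Drummond, Phys. Rev. A \textbf{71}, 053803 (2005).
\bibitem{Bode} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
\bibitem{Fano} R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950); \textbf{249}, 139 (1950).
\bibitem{Naaman} O. Naaman and J. Aumentado, PRX Quantum \textbf{3}, 020201 (2022).
\bibitem{Simon} R. Simon, Phys. Rev. Lett. \textbf{84}, 2726 (2000).
\bibitem{Bhatia} R. Bhatia and T. Jain, J. Math. Phys. \textbf{56}, 112201 (2015).
\bibitem{Santos} J. P. Santos, G. T. Landi, and M. Paternostro, Phys. Rev. Lett. \textbf{118}, 220601 (2017).
\bibitem{Serafini} A. Serafini, Phys. Rev. Lett. \textbf{96}, 110402 (2006).
\end{thebibliography}

\end{document}
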